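\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[On the Cyclic Version of the Andrews--Curtis Conjecture]
{On the Cyclic Version of the Andrews--Curtis Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov proved that an Andrews--Curtis trivialization of a balanced presentation can be replaced by one that uses cyclic permutations instead of conjugations, provided that the Andrews--Curtis conjecture is true in all smaller ranks. We give a short elementary proof of this theorem. The proof makes no use of the assumption on smaller ranks, so the original conjecture and its cyclic version are equivalent for each individual presentation.
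\end{abstract}
\maketitle

\section{Introduction}

A year after stating their conjecture on balanced presentations of the trivial group \cite{AC65}, Andrews and Curtis \cite[Conjecture~3]{AC66} suggested that, for two generators, the only conjugations needed in it are cyclic permutations. Ivanov \cite{I18} confirmed this by means of a theorem that is stated for every rank but depends on the Andrews--Curtis conjecture in smaller ranks. The purpose of this note is to prove Ivanov's theorem in a simpler way and without that dependence.

\medskip

Let $\FF(\A)$ be the free group on $\A=\{a_1,\dots,a_m\}$, with elements written as reduced words in the letters $a_i^{\pm1}$. The {\em extended Nielsen operations} change one entry of a tuple $(W_1,\dots,W_m)$ of elements of $\FF(\A)$ in one of the following ways.
\begin{enumerate}
\item[(T1)] Invert $W_i$.
\item[(T2)] Change $W_i$ to the product $W_iW_j$, where $j\ne i$.
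\item[(T3)] Conjugate $W_i$ by an element of $\FF(\A)$.
\end{enumerate}
We say that the {\em AC-conjecture holds} for a balanced presentation
\begin{equation}\label{e1}
\langle\, a_1,\dots,a_m \,\|\, R_1,\dots,R_m \,\rangle
\end{equation}
of rank $m$ if finitely many operations (T1)--(T3) take $\R=(R_1,\dots,R_m)$ to $(a_1,\dots,a_m)$. Andrews and Curtis conjectured that this is so whenever \eqref{e1} defines the trivial group. Their Conjecture~3 concerns the following special case of (T3).
\begin{enumerate}
\item[(T3C)] Permute the letters of $W_i$ cyclically and freely reduce the result.
\end{enumerate}

A word is {\em cyclically reduced} if all its cyclic permutations are reduced, and a tuple is cyclically reduced if all its entries are. As in \cite{I18}, we consider three operations on cyclically reduced tuples.
\begin{enumerate}
\item[(CT1)] Invert $W_i$.
\item[(CT2)] Change $W_i$ to $W_iW_j$, where $j\ne i$, and reduce this word freely and cyclically.
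\item[(CT3)] Permute the letters of $W_i$ cyclically.
\end{enumerate}
The cyclic version of the conjecture, or {\em CAC-conjecture}, {\em holds} for \eqref{e1} if $\R$ is cyclically reduced and finitely many operations (CT1)--(CT3) take $\R$ to $(a_1,\dots,a_m)$.

Our result is as follows.

\begin{thm}\label{t1}
Let $\R$ and $\R'$ be cyclically reduced $m$-tuples, and suppose that the group defined by \eqref{e1} has finite abelianization. Then $\R$ can be taken to $\R'$ by operations (T1)--(T3) if and only if it can be taken to $\R'$ by operations (CT1)--(CT3).
\end{thm}

We record three consequences.

\begin{cor}\label{c1}
Suppose that \eqref{e1} defines the trivial group and that $\R$ is cyclically reduced. Then the AC-conjecture holds for \eqref{e1} if and only if the CAC-conjecture holds for \eqref{e1}.
\end{cor}

\begin{cor}\label{c2}
For every $m$, an $m$-tuple that can be taken to $(a_1,\dots,a_m)$ by operations (T1)--(T3) can also be taken there by operations (T1), (T2), (T3C).
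\end{cor}

\begin{cor}\label{c3}
If $\R$ is as in Theorem~\ref{t1}, then every operation (CT2) applied to $\R$ can be undone by a sequence of operations (CT1)--(CT3).
\end{cor}

Ivanov's theorem \cite[Theorem~1.1]{I18} is the ``only if'' part of Corollary~\ref{c1} under the additional assumption that the Andrews--Curtis conjecture is true in all ranks less than $m$. The equivalence for an individual presentation and the reversibility of (CT2) are both left open in \cite[Sect.~1]{I18}. If stabilizations are permitted, the equivalence for an individual presentation is an earlier result of Ivanov \cite{I06}. The case $m=2$ of Corollary~\ref{c2} is \cite[Conjecture~3]{AC66}, first proved in \cite{I18}. See \cite{V} for the history and algebraic properties of the product in (CT2), and \cite{F} for the use of such products in computer searches for trivializations.

As in \cite{I18}, the task is to change an entry $U$ to $UCVC^{-1}$, where $V$ is another entry and $C$ is an arbitrary word. We take three ideas from \cite[Sect.~2]{I18}: induction on the length of $C$, the temporary insertion of one relator into another, and the exchange of relators stated below as Lemma~\ref{Lem1}. The proof in \cite{I18} uses induction on the rank to exclude relators in which some generator occurs just once. It then builds, by a case analysis, a relator that together with its inverse shows two different successors for every letter, and it controls the remaining cancellation by Magnus's Freiheitssatz. We need none of these steps. Instead we observe that, if the last letter of $C$ occurs in $V^{\pm1}$, then a one-letter conjugator costs three insertions, while a longer one can be cut into two shorter ones by a temporary copy of $V$. One further temporary insertion makes that letter occur.

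Sect.~2 contains the proofs. The only fact about free groups that we quote is that every element is conjugate to a cyclically reduced word, unique up to cyclic permutation \cite[Theorem~1.3]{MKS}.

\section{Proofs of Theorem~\ref{t1} and Corollaries~\ref{c1}--\ref{c3}}

We write $|W|$ for the length of a word $W$ and use $\equiv$ for letter-by-letter equality. A product of words is called reduced, or cyclically reduced, if it is so as written. A word {\em involves} a letter $x$ if it contains $x$ or $x^{-1}$. If $W$ is a nonempty cyclically reduced word, then $W$ and $W^{-1}$ have different first letters and different last letters. Hence, for every reduced word $Y$,
\begin{equation}\label{sign}
\text{one of } YW,\ YW^{-1} \text{ is reduced, and one of } WY,\ W^{-1}Y \text{ is reduced.}
\end{equation}

We write $\U\to\U'$ if a sequence of operations (CT1)--(CT3) takes $\U$ to $\U'$. In this notation, an entry that is not cyclically reduced stands for a cyclically reduced conjugate of it; by (CT3), the choice of conjugate does not matter. We display only two entries, in fixed distinct positions. The omitted entries are the same on both sides of every arrow.

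Let $AB$ be one entry of a cyclically reduced tuple, and let $W$ be a cyclic permutation of another entry or of its inverse. Then we can change $AB$ to $AWB$. Indeed, turn the two entries into $BA$ and $W$ by (CT1) and (CT3), apply (CT2), and restore the second entry. We call this an {\em insertion} of $W$. By inserting $W^{-1}$, we can also {\em delete} a subword $W$.

\begin{lem}\label{Lem1}
If $U$, $V$ and $T\equiv UCVC^{-1}$ are cyclically reduced, then $(T,U)\to(T,V)$ and $(T,V)\to(T,U)$.
\end{lem}

\begin{proof}
The first claim holds because $U^{-1}T$ is conjugate to $V$. The second is symmetric to it, since $VC^{-1}UC$ is a cyclic permutation of $T$.
\end{proof}

Call a cyclically reduced $m$-tuple {\em admissible} if the group it defines has finite abelianization. All our operations preserve this group. The $m\times m$ matrix of exponent sums of an admissible tuple is nonsingular, so no entry is empty and every letter is involved in some entry.

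\begin{lem}\label{Lem2}
Let $U$ and $V$ be entries in distinct positions of an admissible tuple, and let $C$ be a reduced word. Then $(U,V)\to(UCVC^{-1},V)$.
\end{lem}

\begin{proof}
We use induction on $|C|$, for all admissible tuples at once. If $C$ is empty, apply (CT2). Otherwise, let $a$ be the first and $x$ the last letter of $C$, and put $T\equiv UCVC^{-1}$.

If $a^{-1}Ua$ is not reduced, then it equals a cyclic permutation of $U$ in $\FF(\A)$. Replacing $U$ by this permutation and removing the first letter of $C$ preserves the conjugacy class of $T$, so the induction hypothesis applies. If $xVx^{-1}$ is not reduced, we likewise permute $V$ and remove the last letter of $C$, and afterwards restore $V$ by (CT3).

We may therefore assume that $T$ is cyclically reduced. In particular, $V$ is not a power of $x$. We are also free to invert $U$ and $V$ simultaneously, because this replaces $T$ by a cyclic permutation of $T^{-1}$.

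\smallskip

{\em Case 1: $V$ involves $x$, and $C\equiv x$.}
Choose a cyclic permutation $xY$ of $V$ or $V^{-1}$; if one of $V$, $V^{-1}$ begins with $x$, choose that word itself. The word $Y$ is nonempty. By \eqref{sign}, after inverting $U$ and $V$ if necessary, $YU$ is reduced. Then $UxY$ is cyclically reduced. Write
\[
V\equiv PD,\qquad Y\equiv D^{-1}Q
\]
with $D$ as long as possible, so that $PQ$ is reduced and $|P|=|Q|+1$.

We claim that $Q$ is nonempty. Otherwise $V\equiv PY^{-1}$, where $P$ is a letter. Since $V$ and $xY$ contain equally many letters from $\{x,x^{-1}\}$, we have $P\equiv x^{\pm1}$, and since $xV$ is reduced, $P\equiv x$. Our choice of $xY$ now gives $V\equiv xY$. Thus $Y\equiv Y^{-1}$, which is impossible for a nonempty reduced word.

So $P$ is a nonempty prefix of $V$ and $Q$ is a nonempty suffix of $Y$, and hence $UxPQ$ is cyclically reduced. Insert in turn the words $xY$, $V$ and $Dx^{-1}Q^{-1}$, the last of which is a cyclic permutation of $(xY)^{-1}$. The entry $U$ changes as follows:
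\[
U\ \to\ UxY\ \to\ UxVY=UxPQ\ \to\ UxP(Dx^{-1}Q^{-1})Q=UxVx^{-1}.
\]

{\em Case 2: $V$ involves $x$, and $C\equiv Bx$ with $B$ nonempty.}
Let $z$ be the last letter of $B$. Of the $|V|$ cyclic permutations of $V$, counted by starting position, one begins with $z^{-1}$ for each occurrence of $z^{-1}$ in $V$, and one ends with $z$ for each occurrence of $z$. There are fewer than $|V|$ such occurrences in total, because $V$ involves $x$ without being a power of $x$. So $zWz^{-1}$ is reduced for some cyclic permutation $W$ of $V$. By \eqref{sign}, after inverting $W$ if necessary, $Wx$ is reduced as well.

Since $T$ is cyclically reduced, all words in the following sequence are cyclically reduced:
\begin{align*}
(U,V)&\to(UBWB^{-1},V)\to(B^{-1}UBW,V)\\
&\to(B^{-1}UBWxVx^{-1},V)\to(B^{-1}UBxVx^{-1},V)\to(T,V).
\end{align*}
The first arrow is the induction hypothesis for the conjugator $B$, with $V$ temporarily turned into $W$. The third is the induction hypothesis for the conjugator $x$. The fourth deletes $W$, and the other two are cyclic permutations.

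\smallskip

{\em Case 3: $V$ does not involve $x$.}
Some other entry, possibly $U$, involves $x$. Let $xY$ be a cyclic permutation of that entry or of its inverse, where $Y$ may be empty. By \eqref{sign}, after inverting $U$ and $V$ if necessary, $YV$ is reduced. Since $x^{-1}$ does not occur in $V$, the word $V'\equiv xYV$ is cyclically reduced. So is $T'\equiv UCV'C^{-1}$, because $V'$ begins with the last letter of $C$ and ends with the last letter of $V$. Now
\[
(U,V)\to(U,V')\to(T',V')\to(T',U)\to(T,U)\to(T,V).
\]
The first arrow inserts $xY$. The second is Case~1 or Case~2 with the same $C$, as $V'$ involves $x$. The third and fifth are given by Lemma~\ref{Lem1}. The fourth deletes $xY$ from $T'$, which is allowed because $U$ and all the omitted entries are present in the tuple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Each of (CT1)--(CT3) is a composition of operations (T1)--(T3). For the converse, take a sequence of operations (T1)--(T3) leading from $\R$ to $\R'$, and cyclically reduce all tuples along the way. The resulting tuples are admissible, and it suffices to get from each of them to the next by (CT1)--(CT3).

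For an operation (T1) or (T3), this is done by (CT1) and (CT3). For an operation (T2), write $W_i\equiv S_1US_1^{-1}$ and $W_j\equiv S_2VS_2^{-1}$ with $U$ and $V$ cyclically reduced. Then $W_iW_j$ is conjugate to $UCVC^{-1}$, where $C$ is the reduced form of $S_1^{-1}S_2$, and Lemma~\ref{Lem2} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
Apply Theorem~\ref{t1} with $\R'=(a_1,\dots,a_m)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
The given tuple defines the trivial group. An operation (T3C) changes a reduced word $SUS^{-1}$ to $US^{-1}S=U$. Hence we can make the tuple cyclically reduced by (T3C), and each of (CT1)--(CT3) is a composition of operations (T1), (T2), (T3C). Now use Corollary~\ref{c1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c3}]
Let (CT2) take $\R$ to $\R'$. Then $\R'$ is admissible. Since operations (T1)--(T3) can be undone by such operations, they take $\R'$ back to $\R$. Theorem~\ref{t1} gives $\R'\to\R$.
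\end{proof}

Finally, we note that the hypothesis on the abelianization in Theorem~\ref{t1} cannot simply be dropped. For $m=2$, operations (T1)--(T3) take $(a_1,a_1)$ to $(a_1a_2a_1a_2^{-1},a_1)$, whereas operations (CT1)--(CT3) applied to $(a_1,a_1)$ never produce the letter $a_2$.

\end{document}
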